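\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem*{theorema}{Theorem A}
\newtheorem*{theoremb}{Theorem B}
\newtheorem*{theoremc}{Theorem C}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\red}{\operatorname{red}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\Leb}{\mathrm{Leb}}

\begin{document}

\title[Heterochaos baker maps: short proofs]
{Heterochaos baker maps and the Dyck system:\\ short proofs by means of a generator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Takahasi and Yamamoto showed that the generalized heterochaos baker maps are coded by the Dyck shift on $2m$ symbols. For a range of parameters they also showed that these maps have exactly two ergodic measures of maximal entropy, whose average is approachable but not entropy approachable by ergodic measures. We give short proofs of these results, valid for all parameters. The main point is that every ergodic measure has one of two fixed partitions into $m+1$ sets as a two-sided generator. The measures of maximal entropy are obtained as explicit product measures.
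\end{abstract}

\maketitle

\section{Introduction}
For a Borel self-map $T$ of a compact metric space, write $\mathcal M(T)$ for its invariant Borel probability measures, $h(\mu)$ for the entropy of $\mu\in\mathcal M(T)$, and $\rho(T)$ for the supremum of these entropies. A measure with $h(\mu)=\rho(T)<\infty$ is a measure of maximal entropy (mme). A transitive system may have several. The classical example is the Dyck shift, for which Krieger \cite{Kri74} found exactly two ergodic mmes.

Takahasi and Yamamoto \cite{TY22} carried this phenomenon over to a family of piecewise affine maps that contains the heterochaos baker maps of Saiki, Takahasi and Yorke \cite{STY21}. The obstacle is that the coding by the Dyck shift collapses segments, so a measure with zero central Lyapunov exponent might have more entropy than its symbolic image. In \cite{TY22} such measures are controlled by a version of Ruelle's inequality \cite{Rue78} adapted to the discontinuous map, at the price of a restriction on the parameters. Saiki, Takahasi, Yamamoto and Yorke \cite[Theorem~2.3]{STYY} later removed the restriction. Their work also builds on Krieger's classification of ergodic measures, on an analysis of the coding map, and on Lyapunov exponents.

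We show that the obstacle can be removed directly: the position of a point within a collapsed segment is an invariant function, so an ergodic measure loses nothing under the coding. This leads to proofs of all three theorems of \cite{TY22} from the ergodic theorem and the basic properties of entropy. We do not use Ruelle's inequality, Krieger's theorem, or a description of the range of the coding map, and zero central exponent is not a separate case.

\subsection{Generalized heterochaos baker maps}
Fix an integer $m\geq2$ and $a,b\in(0,\frac1m)$. Let $D=\{\alpha_1,\ldots,\alpha_m,\beta_1,\ldots,\beta_m\}$. To each $\gamma\in D$ we attach three increasing affine maps of $\mathbb R$:
\begin{align*}
u_{\alpha_i}(x)&=a(x+i-1),& u_{\beta_i}(x)&=ma+(1-ma)x,\\
g_{\alpha_i}(y)&=(y+i-1)/m,& g_{\beta_i}(y)&=my-i+1,\\
s_{\alpha_i}(z)&=(1-mb)z,& s_{\beta_i}(z)&=1-mb+b(z+i-1).
\end{align*}
The $u_\gamma$ and $s_\gamma$ are contractions, and $g_{\beta_i}=g_{\alpha_i}^{-1}$. We write $u_\beta=u_{\beta_i}$ and $s_\alpha=s_{\alpha_i}$, as these do not depend on $i$. Put $I_i=[\frac{i-1}m,\frac im)$ for $i<m$ and $I_m=[\frac{m-1}m,1]$, and partition the cube into the boxes
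\[\Omega_{\alpha_i}=[(i-1)a,ia)\times[0,1]\times[0,1],\qquad
\Omega_{\beta_i}=[ma,1]\times I_i\times[0,1].\]
The \emph{generalized heterochaos baker map} $f=f_{a,b}\colon[0,1]^3\to[0,1]^3$ agrees on $\Omega_\gamma$ with
\[f_\gamma(x,y,z)=(u_\gamma^{-1}(x),g_\gamma(y),s_\gamma(z)).\]
Omitting $z$ gives a map $f_a$ of $[0,1]^2$. These are the maps of \cite{TY22}, with the labels $i$ and $m+i$ renamed $\alpha_i$ and $\beta_i$. Set $\Omega_\alpha=\bigcup_i\Omega_{\alpha_i}$ and $\Omega_\beta=\bigcup_i\Omega_{\beta_i}$. The formulas show that the boxes $f_\gamma(\cl\Omega_\gamma)$ tile the cube, and that
\begin{equation}\label{int}
p\in\inte\Omega_\gamma\iff p\in(0,1)^3\text{ and }f_\gamma(p)\in(0,1)^3.
\end{equation}

\subsection{The Dyck system}
Think of $\alpha_i$ and $\beta_i$ as the opening and closing brackets of type $i$. For a word $w$ over $D$, let $\red(w)$ be its value in the monoid with zero generated by $D$ subject to
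\[\alpha_i\beta_i=1,\qquad \alpha_i\beta_j=0\quad(i\neq j).\]
The \emph{Dyck shifts} $\Sigma_D\subset D^\Z$ and $\Sigma_D^+\subset D^{\Z^+}$ consist of the sequences all of whose finite subwords $w$ satisfy $\red(w)\neq0$. Here $\Z^+=\{0,1,\ldots\}$. The left shift is denoted by $\sigma$.

\subsection{Statements of results}
Let $X_{a,b}$ be the set of points having a two-sided $f$-orbit in $\bigcup_\gamma\inte\Omega_\gamma$. The restriction of $f$ to $X_{a,b}$ is a bijection, and recording the boxes visited gives a coding map $\pi_{a,b}\colon X_{a,b}\to D^\Z$. Forward orbits of $f_a$ define $\pi_a\colon X_a\to D^{\Z^+}$ in the same way. The \emph{heterochaos shifts} are $\Sigma_{HC}=\cl\pi_{a,b}(X_{a,b})$ and $\Sigma_{HC}^+=\cl\pi_a(X_a)$.

\begin{theorema}[Realization of the Dyck system]
For all $a,b\in(0,\frac1m)$, $\Sigma_{HC}^+=\Sigma_D^+$ and $\Sigma_{HC}=\Sigma_D$.
\end{theorema}

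\begin{theoremb}[Measures of maximal entropy]
For all $a,b\in(0,\frac1m)$, $\rho(f_{a,b})=\log(m+1)$, and $f_{a,b}$ has exactly two ergodic mmes $\mu_\alpha$, $\mu_\beta$. Both are Bernoulli and have support $[0,1]^3$, and
\[\mu_\alpha(\Omega_\alpha)=\mu_\beta(\Omega_\beta)=\frac m{m+1}.\]
\end{theoremb}

A non-ergodic measure $\mu$ is \emph{approachable by ergodic measures} if it is the weak* limit of ergodic measures $\mu_n$. It is \emph{entropy approachable} if they can be chosen with $\liminf h(\mu_n)\geq h(\mu)$.

\begin{theoremc}[Non-entropy approachability]
For all $a,b\in(0,\frac1m)$, the measure $\frac12(\mu_\alpha+\mu_\beta)$ is approachable by ergodic measures but not entropy approachable. More precisely, every sequence of ergodic measures $\mu_n$ converging to it satisfies
\[\limsup_{n\to\infty}h(\mu_n)\leq\log(2\sqrt m)<\log(m+1).\]
\end{theoremc}

These statements contain Theorems~A, B and C of \cite{TY22}. There the uniqueness in Theorem~B, and Theorem~C, require $\frac1{m(m+1)}<a<\frac1{m+1}$. Theorem~B for all parameters is due to \cite{STYY}. The contribution of the present paper is the proof.

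\subsection{Structure of the paper}
Section~2 proves Theorem~A, and Section~3 proves Theorems~B and C. The outline of Section~3 is as follows. Under an ergodic measure the itinerary determines the orbit (Lemma~\ref{graph}). If at least half of the brackets are opening, then every closing bracket has a partner, so its type need not be recorded (Lemma~\ref{match}). Otherwise the mirror statement holds. Either way $m+1$ symbols suffice. The entropy is therefore at most $\log(m+1)$, with equality only when these symbols are independent and uniform.

Several ingredients have precedents. Lemma~\ref{word} is the familiar action of the polycyclic monoid \cite{NP70} by partial bijections. Bruin and Petti \cite{BP23} also derive the Dyck rules from $g_{\beta_i}=g_{\alpha_i}^{-1}$, and for $m=2$ they study the entropy by counting with random walks. Lemma~\ref{graph} is an affine instance of the principle that ergodic measures of monotone interval skew products live on graphs \cite[Theorem~1.8.4]{Arn98}; in the affine case the proof is immediate. Forgetting the types of one kind of bracket is Krieger's idea \cite{Kri74}. The invariance computation in Proposition~\ref{exist} extends one of Homburg and Kalle \cite[Proposition~2.1]{HK22}. The bound on the length of a fiber in \eqref{J} and the use of reflected words for Theorem~C come from \cite{TY22}. All of these ingredients are proved below.

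\section{Symbolic dynamics}
The coordinate $y$ behaves as a stack of base $m$ digits: $g_{\alpha_i}$ pushes the digit $i-1$, and $g_{\beta_i}$ pops it. We make this precise in Section~\ref{words} and deduce Theorem~A in Section~\ref{pfA}.

\subsection{Admissible words}\label{words}
Let $Y$ be either $(0,1)$ or $[0,1)$. For a word $w=w_0\cdots w_{n-1}$ put
\[Y(w)=\{y\in Y\colon g_{w_k}\circ\cdots\circ g_{w_0}(y)\in Y\text{ for }0\leq k<n\}.\]

\begin{lemma}\label{word}
$Y(w)\neq\emptyset$ if and only if $\red(w)\neq0$.
\end{lemma}
\begin{proof}
View each $g_\gamma$ as a partial map of $Y$ with domain $Y\cap g_\gamma^{-1}(Y)$. Then $Y(w)$ is the domain of the composition along $w$. The maps $g_{\alpha_i}$ are defined on all of $Y$ and have disjoint ranges, and the $g_{\beta_i}$ are their inverses. So $g_{\beta_j}\circ g_{\alpha_i}$ is the identity of $Y$ if $i=j$, and the empty map otherwise. Hence the composition along $w$ depends only on $\red(w)$, and is empty if $\red(w)=0$.

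If $\red(w)\neq0$, deleting subwords $\alpha_i\beta_i$ for as long as possible leaves a string of closing brackets followed by a string of opening ones. The composition along such a word is not empty, because each $g_{\beta_i}$ is onto $Y$ and each $g_{\alpha_i}$ is defined everywhere.
\end{proof}

\begin{lemma}\label{planes}
The set $[0,1]^3\setminus X_{a,b}$ is covered by countably many planes parallel to the coordinate planes. Likewise $[0,1]^2\setminus X_a$ is covered by countably many lines.
\end{lemma}
\begin{proof}
Take the six planes containing the faces of the cube, and let $N$ be the union of their images under the countable group generated by the $f_\gamma$. Every point of $[0,1]^3\setminus N$ has an image and a preimage under $f$ in $[0,1]^3\setminus N$, and lies in some $\inte\Omega_\gamma$ by \eqref{int}. Thus $[0,1]^3\setminus N\subset X_{a,b}$. For $f_a$, omit $z$ and use images only.
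\end{proof}

\subsection{Proof of Theorem~A}\label{pfA}
Take $Y=(0,1)$. By \eqref{int}, for every word $w=w_0\cdots w_{n-1}$,
\[\bigcap_{k=0}^{n-1}f^{-k}(\inte\Omega_{w_k})
=u_{w_0}\circ\cdots\circ u_{w_{n-1}}\big((0,1)\big)\times Y(w)\times(0,1).\]
This set is open, and by Lemma~\ref{word} it is non-empty exactly when $\red(w)\neq0$. By Lemma~\ref{planes} it then meets $X_{a,b}$. So the words occurring in the shift invariant set $\pi_{a,b}(X_{a,b})$ are exactly those with $\red(w)\neq0$, and its closure is $\Sigma_D$. Omitting $z$ gives $\Sigma_{HC}^+=\Sigma_D^+$.\qed

\section{Invariant measures}
In Sections~\ref{orb} and \ref{brack} we recover an orbit from a sequence of $m+1$ symbols. In Section~\ref{meas} we draw the consequences for entropy and construct $\mu_\alpha$ and $\mu_\beta$. Sections~\ref{pfB} and \ref{pfC} finish the proofs.

Besides Birkhoff's theorem we use three standard facts; see \cite{Rok67}.
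\begin{itemize}
\item[(E1)] Each $\mu\in\mathcal M(f)$ is the law of $p_0$ under a unique shift invariant probability measure on the two-sided orbits $(p_n)_{n\in\Z}$ of $f$. This \emph{natural extension} has entropy $h(\mu)$, and is ergodic if and only if $\mu$ is.
\item[(E2)] The entropy of a stationary process over a finite alphabet is at most the entropy of one letter, with equality if and only if the letters are independent.
\item[(E3)] The entropy of an invariant measure is the average of the entropies of its ergodic components.
\end{itemize}

\subsection{Recovering the orbit from its itinerary}\label{orb}
Given $\mu\in\mathcal M(f)$, let $p_n=(x_n,y_n,z_n)$, $n\in\Z$, be the random orbit of (E1). Define its \emph{itinerary} $\omega\in D^\Z$ by $p_n\in\Omega_{\omega_n}$. We do not assume that $\mu(X_{a,b})=1$.

\begin{lemma}\label{dyck}
For every $\mu\in\mathcal M(f)$, $\omega\in\Sigma_D$ almost surely.
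\end{lemma}
\begin{proof}
If $y_n<1$ then $y_{n+1}<1$, and these two events have the same probability. So almost surely either $y_n\in[0,1)$ for all $n$, or $y_n=1$ for all $n$. In the first case apply Lemma~\ref{word} with $Y=[0,1)$. In the second case only $\alpha_m$ and $\beta_m$ occur, since no other $g_\gamma$ fixes $1$, and no word in these two letters reduces to $0$.
\end{proof}

Since $x_n=u_{\omega_n}(x_{n+1})$ and $z_{n+1}=s_{\omega_n}(z_n)$, we have $x_0=x(\omega)$ and $z_0=z(\omega)$, where
\begin{equation}\label{xz}
x(\omega)=\lim_{n\to\infty}u_{\omega_0}\circ\cdots\circ u_{\omega_n}(0),\quad
z(\omega)=\lim_{n\to\infty}s_{\omega_{-1}}\circ\cdots\circ s_{\omega_{-n}}(0).
\end{equation}
Both functions are continuous on $D^\Z$.

To treat $y_0$, define the \emph{heights} $H_n=H_n(\omega)$, $n\in\Z$, by $H_0=0$ and $H_{n+1}-H_n=1$ or $-1$ according as $\omega_n$ is opening or closing. Define affine maps $g_\omega^n$ of $\mathbb R$ by $g_\omega^0=\mathrm{id}$ and $g_\omega^{n+1}=g_{\omega_n}\circ g_\omega^n$ for all $n\in\Z$. The slope of $g_\omega^n$ is $m^{-H_n}$. The set
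\[J(\omega)=\{y\colon g_\omega^n(y)\in[0,1]\text{ for all }n\in\Z\}\]
is the interval $[l(\omega),r(\omega)]$, possibly empty, whose endpoints are the Borel functions $l=\sup_n(g_\omega^n)^{-1}(0)$ and $r=\inf_n(g_\omega^n)^{-1}(1)$. From the definition,
\begin{equation}\label{J}
y_0\in J(\omega),\qquad g_{\omega_0}(J(\omega))=J(\sigma\omega),\qquad |J(\omega)|\leq\inf_{n\in\Z}m^{H_n}.
\end{equation}

\begin{lemma}\label{graph}
If $\mu\in\mathcal M(f)$ is ergodic, then the orbit $(p_n)_{n\in\Z}$ is almost surely equal to a Borel function of $\omega$.
\end{lemma}
\begin{proof}
Write $y_0=(1-t)\,l(\omega)+t\,r(\omega)$, with $t=0$ if $l(\omega)=r(\omega)$. The increasing affine map $g_{\omega_0}$ sends $J(\omega)$ onto $J(\sigma\omega)$ and $y_0$ to $y_1$. So $t$ does not change when the orbit is shifted, and by ergodicity it is almost surely constant. Together with \eqref{xz} this expresses $p_0$ in terms of $\omega$, and $p_n$ in terms of $\sigma^n\omega$.
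\end{proof}

\subsection{Recovering the itinerary from $m+1$ symbols}\label{brack}
Put
\[\Sigma_\alpha=\{\alpha_1,\ldots,\alpha_m,\beta\}^\Z,\qquad
\Sigma_\beta=\{\alpha,\beta_1,\ldots,\beta_m\}^\Z.\]
Let $\phi_\alpha\colon D^\Z\to\Sigma_\alpha$ erase the indices of the closing brackets, and let $\phi_\beta\colon D^\Z\to\Sigma_\beta$ erase those of the opening brackets. For $\tau\in\{\alpha,\beta\}$ let $\lambda_\tau$ be the uniform Bernoulli measure on $\Sigma_\tau$.

Let a bar exchange the letters $\alpha$ and $\beta$, keeping indices. The \emph{mirror image} of a sequence is given by $\omega^*_n=\overline{\omega_{-n-1}}$, and that of a word by $(w_0\cdots w_{n-1})^*=\overline{w_{n-1}}\cdots\overline{w_0}$. Mirroring preserves the defining relations, hence $\Sigma_D$, and $H_n(\omega^*)=H_{-n}(\omega)$. For any shift invariant probability measure, Birkhoff's theorem shows that the \emph{drift}
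\[d(\omega)=\lim_{n\to\infty}H_n/n=\lim_{n\to-\infty}H_n/n\]
exists almost surely. Note that $d(\omega^*)=-d(\omega)$.

\begin{lemma}\label{match}
There are Borel maps $\psi_\tau\colon\Sigma_\tau\to D^\Z$, related by $\psi_\beta(\xi)=\psi_\alpha(\xi^*)^*$, such that for every shift invariant probability measure on $\Sigma_D$:
\begin{itemize}
\item[(a)] if $d\geq0$ almost surely, then $\omega=\psi_\alpha(\phi_\alpha(\omega))$ almost surely;
\item[(b)] if $d\leq0$ almost surely, then $\omega=\psi_\beta(\phi_\beta(\omega))$ almost surely.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\omega\in\Sigma_D$, and let $k$ be the position of a closing bracket. Its \emph{partner} is the largest $j<k$ with $H_j\leq H_{k+1}$, if there is one. In that case $\omega_j$ is opening, and the height along $\omega_{j+1}\cdots\omega_{k-1}$ begins and ends at its minimum. This word can thus be emptied by deleting adjacent pairs $\alpha_i\beta_i$. As $\red(\omega_j\cdots\omega_k)\neq0$, the brackets $\omega_j$ and $\omega_k$ have the same index. Partners are determined by the heights, hence by $\phi_\alpha(\omega)$. Let $\psi_\alpha$ give each $\beta$ the index of its partner, or the index $1$ if it has none.

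Let $N_n$ count the closing brackets without a partner in the positions $0,\ldots,n-1$. At each such position $k$ the height $H_{k+1}$ is less than all earlier heights. So if $d\geq0$, then
\[N_n\leq\max_{0\leq j\leq n}(-H_j)=o(n).\]
The expectation of $N_n/n$ is the probability that $\omega_0$ is a closing bracket without a partner. By dominated convergence this probability is zero, and by stationarity the same holds at every position. This proves (a). Applying (a) to $\omega^*$ gives (b).
\end{proof}

\subsection{Entropy bounds and the two measures}\label{meas}
For $q\in[0,1]$ put
\[E(q)=-q\log\frac qm-(1-q)\log(1-q).\]
This is the largest entropy of a distribution on $m+1$ letters that gives total mass $q$ to $m$ specified letters.

\begin{prop}\label{bound}
Let $\mu\in\mathcal M(f)$ be ergodic, and choose $\tau\in\{\alpha,\beta\}$ with $\mu(\Omega_\tau)\geq\frac12$. Then
\[h(\mu)\leq E(\mu(\Omega_\tau))\leq\log(m+1).\]
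If $h(\mu)=\log(m+1)$, then $\phi_\tau(\omega)$ has law $\lambda_\tau$.
\end{prop}
\begin{proof}
Almost surely $d=\mu(\Omega_\alpha)-\mu(\Omega_\beta)$. By Lemmas~\ref{dyck}, \ref{graph} and \ref{match}, the orbit is almost surely a function of $\phi_\tau(\omega)$. So the natural extension of $\mu$ is isomorphic to the process $\phi_\tau(\omega)$, which has $m+1$ letters. Now apply (E1) and (E2).
\end{proof}

\begin{prop}\label{exist}
For each $\tau\in\{\alpha,\beta\}$ there is exactly one $\mu_\tau\in\mathcal M(f)$ for which $\phi_\tau(\omega)$ has law $\lambda_\tau$. It has support $[0,1]^3$, gives full measure to $X_{a,b}$, and is isomorphic to $\lambda_\tau$. Under $\mu_\tau$, almost surely $\omega=\psi_\tau(\phi_\tau(\omega))$ and $J(\omega)$ is a single point.
\end{prop}
\begin{proof}
\emph{Uniqueness.} Suppose $\phi_\tau(\omega)$ has law $\lambda_\tau$. Then almost surely $d=\frac{m-1}{m+1}$ if $\tau=\alpha$, and $d=-\frac{m-1}{m+1}$ if $\tau=\beta$. Lemmas~\ref{dyck} and \ref{match} give $\omega=\psi_\tau(\phi_\tau(\omega))$. Also $\inf_{n\in\Z}H_n=-\infty$, so $J(\omega)$ is a point by \eqref{J}. Hence $p_0=(x(\omega),l(\omega),z(\omega))$ is a function of $\phi_\tau(\omega)$, and this function does not depend on the measure. So the measure is unique, and its natural extension is isomorphic to $\lambda_\tau$.

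\emph{Existence.} The images of $[0,1]$ under $u_{\alpha_1},\ldots,u_{\alpha_m},u_\beta$ tile $[0,1]$, as do its images under $s_\alpha,s_{\beta_1},\ldots,s_{\beta_m}$. Thus \eqref{xz} describes two digit expansions of the points of $[0,1]$. In each, every point has at most two expansions, and all but countably many points have just one. For $q\in(0,1)$, let $P$ and $Q$ be the laws of points with independent digits, distributed as follows:
\[P\colon\ \alpha_i\mapsto\frac qm,\ \ \beta\mapsto1-q;\qquad\quad
Q\colon\ \alpha\mapsto q,\ \ \beta_i\mapsto\frac{1-q}m.\]
Both measures are non-atomic with support $[0,1]$. Put $\mu^q=P\times\Leb\times Q$. Then
\begin{align*}
f_*(\mu^q|_{\Omega_{\alpha_i}})&=\tfrac qm\,P\times m\,\Leb|_{I_i}\times(s_\alpha)_*Q,\\
f_*(\mu^q|_{\Omega_{\beta_i}})&=(1-q)\,P\times\tfrac1m\,\Leb\times(s_{\beta_i})_*Q.
\end{align*}
Since $Q=q\,(s_\alpha)_*Q+\frac{1-q}m\sum_i(s_{\beta_i})_*Q$, these $2m$ measures add up to $\mu^q$. So $\mu^q$ is invariant. Its support is the cube, and $\mu^q(X_{a,b})=1$ by Lemma~\ref{planes}. As $f$ is invertible on $X_{a,b}$, $\mu^q$ is isomorphic to its natural extension.

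By \eqref{xz}, the digits of $x_0$ are the letters of $\phi_\alpha(\omega)$ at times $0,1,\ldots$, and the digits of $z_0$ are the letters of $\phi_\beta(\omega)$ at times $-1,-2,\ldots$. The former are independent and uniform for $q=\frac m{m+1}$, and the latter for $q=\frac1{m+1}$. By stationarity,
\[\mu_\alpha=\mu^{m/(m+1)}\quad\text{and}\quad\mu_\beta=\mu^{1/(m+1)}\]
have the required laws.
\end{proof}

\subsection{Proof of Theorem~B}\label{pfB}
By Proposition~\ref{exist}, $\mu_\alpha$ and $\mu_\beta$ are Bernoulli of entropy $\log(m+1)$ and have full support. They satisfy $\mu_\tau(\Omega_\tau)=\frac m{m+1}>\frac12$, so they are distinct. By Proposition~\ref{bound} and the uniqueness in Proposition~\ref{exist}, every other ergodic measure has entropy less than $\log(m+1)$. Finally, (E3) gives $\rho(f)=\log(m+1)$.\qed

\begin{remark}
Each two-sided orbit of $f_a$ lifts to exactly one two-sided orbit of $f_{a,b}$, namely by $z_n=z(\sigma^n\omega)$. Projection is therefore a bijection $\mathcal M(f_{a,b})\to\mathcal M(f_a)$ that preserves natural extensions. So Theorem~B holds for $f_a$ too, with the Bernoulli property referring to the natural extension.
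\end{remark}

\begin{remark}
Ergodic measures with $\mu(X_{a,b})=0$ need not be periodic, contrary to a step in \cite[Section~3.6]{TY22}. For instance, $f$ acts on the face $\{x=1\}$ as a baker map with $m$ branches, which has an ergodic measure of entropy $\log m$. Proposition~\ref{bound} covers such measures.
\end{remark}

\subsection{Proof of Theorem~C}\label{pfC}
Put $\bar\mu=\frac12(\mu_\alpha+\mu_\beta)$. By (E3), $h(\bar\mu)=\log(m+1)$.

\emph{Loss of entropy.} Let $\mu_n\to\bar\mu$ with each $\mu_n$ ergodic. The boundary of $\Omega_\alpha$ relative to the cube lies in $\{x=ma\}$, which is $\bar\mu$-null. Hence $\mu_n(\Omega_\alpha)\to\bar\mu(\Omega_\alpha)=\frac12$, and Proposition~\ref{bound} gives
\[\limsup_{n\to\infty}h(\mu_n)\leq E(\tfrac12)=\log(2\sqrt m)<\log(m+1).\]

\emph{Approximation by periodic orbits.} Let $\nu_\tau=(\psi_\tau)_*\lambda_\tau$ be the law of the itinerary under $\mu_\tau$. By the relation between $\psi_\alpha$ and $\psi_\beta$, the measure $\nu_\beta$ is the mirror image of $\nu_\alpha$. Fix an orbit $(p_k)$ in $X_{a,b}$ whose itinerary $\omega$ is generic for $\nu_\alpha$. For $n\geq1$ put $w=\omega_0\cdots\omega_{n-1}$, and let $\eta\in D^\Z$ be the $2n$-periodic sequence with $\eta_0\cdots\eta_{2n-1}=ww^*$.

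Since $g_{\bar\gamma}=g_\gamma^{-1}$, the numbers $g_\eta^k(y_0)$ run periodically from $y_0$ up through $y_1,\ldots,y_n$ and then back through $y_{n-1},\ldots,y_1$. They all lie in $(0,1)$. Moreover $x(\sigma^k\eta)<1$, because $\eta$ contains opening brackets and the only expansion of $1$ is $\beta\beta\cdots$. So the points
\[p'_k=\big(x(\sigma^k\eta),\,g_\eta^k(y_0),\,z(\sigma^k\eta)\big)\]
lie in $[0,1)^2\times[0,1]$ and satisfy $f_{\eta_k}(p'_k)=p'_{k+1}$, which forces $p'_k\in\Omega_{\eta_k}$. They form a periodic orbit of $f$ with itinerary $\eta$. Let $\mu_n$ be the ergodic measure on this orbit, and let $\nu_n$ be the law of its itinerary.

Up to an error $O(|v|/n)$, the frequency of a word $v$ in $\eta$ is the mean of the frequencies of $v$ and $v^*$ in $w$. Therefore $\nu_n\to\bar\nu=\frac12(\nu_\alpha+\nu_\beta)$.

It remains to pass from $\nu_n$ to $\mu_n$. For every invariant measure, the joint law of the itinerary and the coordinate $y_0$ is carried by the compact set
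\[G=\{(\zeta,y)\in D^\Z\times[0,1]\colon y\in J(\zeta)\}.\]
Any accumulation point of the joint laws for the $\mu_n$ is carried by $G$ and has first marginal $\bar\nu$. Only one measure has these two properties, because $J(\zeta)$ is a single point for $\bar\nu$-almost every $\zeta$ by Proposition~\ref{exist}. It is the joint law for $\bar\mu$. Thus the joint laws converge, and pushing them forward by the continuous map $(\zeta,y)\mapsto(x(\zeta),y,z(\zeta))$ gives $\mu_n\to\bar\mu$.\qed

\end{document}
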